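\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erf}{erf}

\title{The critical coupling of a networked integrate-and-fire model\\ of McKean--Vlasov type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an infinite excitatory network of noisy integrate-and-fire neurons started from a common potential $x_0$. Delarue, Inglis, Rubenthaler and Tanr\'e proved that the firing rate stays finite when the coupling $\alpha$ is small, and asked for the critical value of $\alpha$. We prove that there is a sharp transition, with global solvability if and only if $\alpha<\alpha_c(x_0)$, in three cases: for the leaky drift $-\lambda x$ with $\lambda\ge4$ and every $x_0$; for constant drifts and every $x_0$, where $\alpha_c$ is given by a max--min formula; and for every Lipschitz drift when $x_0$ is close to the firing threshold. In the last case $\alpha_c=\kappa(1-x_0)+O((1-x_0)^2)$, with a universal constant $\kappa\in[7/4,2]$. We also show that a critical value does not exist in general: for a suitable Lipschitz drift and starting point, doubling the coupling removes a blow-up.
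\end{abstract}

\section{Introduction}

In the noisy integrate-and-fire model, the potential of a neuron diffuses until it reaches a threshold. The neuron then spikes and its potential is reset. In an excitatory network, each spike also raises the potentials of the other neurons by a small amount [see Brunel (2000)]. With threshold $1$ and reset value $0$, a typical neuron of an infinite network obeys
\begin{equation}\label{eq:main}
X_t=x_0+\int_0^tb(X_s)\,ds+\alpha\E(M_t)+W_t-M_t,\qquad t\ge0.
\end{equation}
Here $x_0<1$, $\alpha\in(0,1)$, $b$ is Lipschitz, $W$ is a Brownian motion and $M_t$ counts the spikes up to time $t$. We write $e(t)=\E(M_t)$. The firing rate $e'$ may become infinite in finite time. This is called a blow-up, and it represents synchronization of the network.

\subsection{The question}
Delarue, Inglis, Rubenthaler and Tanr\'e (2015a), cited below as [DIRT], proved that \eqref{eq:main} has a unique global solution with $e\in\mathcal C^1$ when $\alpha$ is below an explicit constant $\alpha_0(x_0)$. Their constant is not optimal. For $b\equiv0$ and $x_0=0.8$ they obtain global solvability for $\alpha<0.104$ and blow-up for $\alpha\ge0.539$, while their simulations show a transition between $0.38$ and $0.39$. They ask for the critical value attached to a given initial condition.

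One must first decide whether there is a single transition, that is, whether a blow-up for one coupling forces a blow-up for all larger ones. Ordering the spike counts of two solutions does not settle this, because blow-up concerns their derivatives.

\subsection{PDE viewpoint and earlier criteria}
For linear $b$, the Fokker--Planck equation of \eqref{eq:main} is the nonlinear noisy leaky integrate-and-fire equation. C\'aceres, Carrillo and Perthame (2011) proved blow-up for data concentrated near the threshold. Carrillo et al.\ (2013) showed that solutions persist while the rate is bounded, and Roux and Salort (2021) gave a PDE proof of global existence for small $\alpha$.

The strongest criterion we know is in the preprint [RFI]. For a range of linear drifts including $-\lambda x$, and for regular initial densities, it gives global existence when $\alpha\PP(X_0>x)\le1-x$ on $(0,1)$. For a point mass this condition reads $\alpha\le1-x_0$. It is optimal over the class of all initial laws, but it does not locate the transition for a given law.

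Without drift and reset, the model is the supercooled Stefan problem. There, a point mass gives a global solution if $\alpha<1-x_0$ [Bayraktar et al.\ (2024)] and a blow-up if $\alpha>2(1-x_0)$ [Hambly, Ledger and S\o jmark (2019)]. Continuation past a blow-up is a separate question, for which we refer to Delarue et al.\ (2015b) and Delarue, Nadtochiy and Shkolnikov (2022).

\subsection{Contribution of this paper}
We replace the sufficient condition $\alpha<\alpha_0$ by a necessary and sufficient one for constant drifts, for leaky drifts with $\lambda\ge4$, and for all Lipschitz drifts when $x_0$ is near $1$. We then show by an example that some restriction is needed.

The idea behind the positive results is as follows. A global solution with a larger coupling runs ahead of the solution under study by some distance $s(t)>0$. We show that the latter has little mass within distance $s(t)$ of the threshold. This information along one curve is enough for a maximum principle to bound the firing rate.

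Several tools are borrowed. The primitives of ``one minus the density'' are classical for the Stefan problem [see Fasano et al.\ (1990)]. Their version with reset, and its use to dominate the density, appear in [RFI], as does an exponentially weighted variant. Exponential test functions are used by C\'aceres, Carrillo and Perthame (2011) and by Blore and Hambly (2026). Lemma~\ref{lem:nec} adapts the first-moment argument of Hambly, Ledger and S\o jmark (2019).

\subsection{Open problems}
For $b(x)=-\lambda x$ with $0<\lambda<4$, our results settle the question only when $x_0\le0$ or $x_0$ is close to $1$. We expect a sharp transition for the remaining $x_0$, but have not proved it. We also have no closed form for $\kappa$.

Section~\ref{sec:main} states the results and Section~\ref{sec:bar} gives criteria for continuing a solution. Affine drifts are treated in Section~\ref{sec:aff}, general drifts in Section~\ref{sec:gen}, and the counterexample in Section~\ref{sec:ex}.

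\section{Main results}\label{sec:main}

\subsection{Set-up}
Let $K\ge1$ bound both $|b(1)|$ and the Lipschitz constant of $b$. As in [DIRT], a solution is a strong solution of \eqref{eq:main} for which $e$ is continuously differentiable. We measure distances from the threshold and put
\[
d=1-x_0,\qquad Y=1-X,\qquad \beta(y)=b(1-y),\qquad \Lambda=\alpha e.
\]
Let $u(t,\cdot)$ be $\alpha$ times the density of $Y_t$, and let
\[
\cL=\partial_t-\tfrac12\partial^2_{yy}-(\beta(y)+\Lambda'(t))\partial_y.
\]
We use the following facts from [DIRT].
\begin{enumerate}
\item[(a)] There is a unique maximal solution, defined on $[0,T_*)$ with $T_*>0$. If $T_*<\infty$, then $e'$ is unbounded. This is their Theorem 4.1 together with the iteration in their Section 6, where the smallness of $\alpha$ enters only through a bound on $e'$.
\item[(b)] For $t<T_*$, $e(t)\le(1-\alpha)^{-1}(1+4\sqrt t+2Kt)\exp(4Kt/(1-\alpha))$ (their Lemma 5.1).
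\item[(c)] For $0<t<T_*$, $u$ is $\mathcal C^1$ in $y$ on $[0,1)$ and locally in the parabolic Sobolev spaces $W^{2,1}_p$ away from $y=1$, and
\begin{equation}\label{eq:FP}
\cL u=\beta'u+\Lambda'\delta_1,\qquad u(t,0)=0,\qquad \partial_yu(t,0)=2\Lambda'(t)
\end{equation}
(their Lemma 4.2, Proposition 4.5 and the proof of Lemma 6.1).
\end{enumerate}
We also use the following bound of Delarue and Menozzi (2010). For $t\le1$, a diffusion with unit noise and a drift that is $K$-Lipschitz in space has transition density at most $Ct^{-1/2}\exp(-|y-\vartheta_t|^2/(Ct))$, where $\vartheta$ is the noiseless trajectory and $C=C(K)$. For maximum principles and local parabolic estimates we refer to Lieberman (1996).

The object of the paper is the set
\[
\cG(x_0)=\{\alpha\in(0,1):T_*=\infty\}.
\]

\subsection{Statements}

\begin{theorem}\label{thm:aff}
Suppose that $b(x)=-\lambda x$ with $\lambda\ge4$, or that $b$ is constant. Then, for every $x_0<1$, there is $\alpha_c(x_0)\in(0,1]$ such that $\cG(x_0)=(0,\alpha_c(x_0))$.
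\end{theorem}

In particular the solution blows up at $\alpha=\alpha_c$ whenever $\alpha_c<1$. With noise intensity $\sigma$, the condition on $\lambda$ becomes $\lambda\ge4\sigma^2$.

For constant $b$, the critical value can be expressed through a linear problem. Let $\mathcal A_d$ be the set of locally Lipschitz functions $\ell:[0,\infty)\to(0,\infty)$ with $\ell(0)<d$, and put
\[
e_\ell(t)=\sum_{j\ge0}\PP\Big(\max_{r\le t}\big(W_r+br+\ell(r)\big)\ge d+j\Big).
\]

\begin{theorem}\label{thm:formula}
If $b$ is constant, then
\begin{equation}\label{eq:formula}
\alpha_c(x_0)=1\wedge\sup_{\ell\in\mathcal A_d}\ \inf_{t>0}\ \frac{\int_0^{\ell(t)}e^{2bz}\,dz}{\int_0^te^{2b\ell(r)}\,de_\ell(r)}.
\end{equation}
If $b\equiv0$, then $1\wedge\frac74(1-x_0)\le\alpha_c(x_0)\le1\wedge2(1-x_0)$.
\end{theorem}

For general drifts we introduce the constant
\[
\kappa=\sup_{\ell\in\mathcal A_1}\ \inf_{t>0}\ \frac{\ell(t)}{\PP(\max_{r\le t}(W_r+\ell(r))\ge1)}.
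\]

\begin{theorem}\label{thm:gen}
Let $b$ be any Lipschitz function.
\begin{enumerate}
\item[(i)] For every $x_0<1$, the set $\cG(x_0)$ contains all $\alpha$ such that
\[
0<\alpha<\int_{x_0\vee0}^1\exp\Big(-2\max_{x\le z\le1}\int_x^zb(v)\,dv\Big)dx.
\]
\item[(ii)] There are $d_0,C>0$, depending only on $K$, such that for $1-d_0<x_0<1$,
\[
\cG(x_0)=(0,\alpha_c(x_0)),\qquad |\alpha_c(x_0)-\kappa(1-x_0)|\le C(1-x_0)^2.
\]
Moreover $7/4\le\kappa\le2$.
\end{enumerate}
\end{theorem}

The restriction on $x_0$ in (ii) cannot be dropped.

\begin{theorem}\label{thm:ex}
There are a bounded Lipschitz function $b$, a point $x_0\in(0,1)$ and $\alpha\in(0,1/2)$ such that $\alpha\notin\cG(x_0)$ and $2\alpha\in\cG(x_0)$. In particular, $\cG(x_0)$ is not an interval.
\end{theorem}

\subsection{Illustration in the Brownian case}
For $b\equiv0$ and $x_0=0.8$, Theorems~\ref{thm:aff} and~\ref{thm:formula} show that there is exactly one transition and that
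\[
0.35\le\alpha_c(0.8)\le0.40.
\]
This agrees with the simulations of [DIRT]. For $x_0\le3/7$, no $\alpha\in(0,1)$ produces a blow-up. For $x_0>1/2$, some do.

\section{Barriers and continuation}\label{sec:bar}

Integrating \eqref{eq:FP} gives $\cL\int_0^yu=-\Lambda'$ on $(0,1)$. Hence
\begin{equation}\label{eq:V}
V(t,y):=y-\int_0^yu(t,z)\,dz\quad\text{satisfies}\quad\cL V=-\beta\quad\text{on }(0,1).
\end{equation}
Our barriers are variants of $V$.

\begin{lemma}\label{lem:bar}
Let $0\le t_0<T\le T_*$ with $T<\infty$. Let $s:[t_0,T]\to(0,1)$ be continuous, with $s(0)<d$ if $t_0=0$. Suppose that $U$ is continuous on $\{t_0\le t<T,\ 0\le y\le s(t)\}$, that $\cL U\ge0$ in the interior, and that for some $c,C>0$,
\[
U(t,0)=0,\qquad U(t,y)\le Cy,\qquad U(t_0,y)\ge cy,\qquad U(t,s(t))\ge c.
\]
Then $T<T_*$. If $b$ is constant, $s$ may take any positive values.
\end{lemma}

\begin{proof}
By (b), $\Lambda$ extends continuously to $[0,T]$. Use the variable $z=y+\Lambda(t)$ and extend $u$ by zero to $y<0$. On $\{y<1\}$, $u$ is then a nonnegative subsolution of an equation whose coefficients do not involve $\Lambda'$, and its mass is at most $1$. By local boundedness of subsolutions, $u$ is bounded along $y=s(t)$.

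It follows that $e^{-Kt}u\le C'U$ on the parabolic boundary of the domain, for some $C'$. Since $\cL(e^{-Kt}u)\le0$, the inequality also holds inside. Letting $y\downarrow0$ gives $2\Lambda'\le CC'e^{KT}$ on $(t_0,T)$, and (a) yields $T<T_*$.

If $b$ is constant, we use in place of $u$ the function
\begin{equation}\label{eq:ubar}
\bar u(t,y)=\sum_{j\ge0}u(t,y-j).
\end{equation}
It is $\alpha$ times the sum of the densities of the processes $d+j-bt-W_t-\Lambda(t)$ killed at $0$. Thus $\cL\bar u=0$ on $(0,\infty)$, and $\bar u=u$ on $(0,1)$.
\end{proof}

Put
\[
\rho(y)=\exp\Big(-2\max_{0\le r\le y}\int_r^y\beta\Big),\qquad\bar\rho(y)=\int_0^y\rho.
\]

\begin{corollary}\label{cor:trap}
\begin{enumerate}
\item[(i)] If $\alpha<\bar\rho(d\wedge1)$, then $T_*=\infty$.
\item[(ii)] If $\alpha<\bar\rho(1)$ and, for some $t_0\in(0,T_*)$, $\int_0^yu(t_0,\cdot)<\bar\rho(y)$ for all $y\in(0,1]$, then $T_*=\infty$.
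\item[(iii)] If $T<\infty$ and $u\le1/2$ on $[0,T\wedge T_*)\times[0,y_0]$ for some $y_0>0$, then $T_*>T$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\rho\le1$ and $\rho'\le-2\beta\rho$ almost everywhere. So $U=\bar\rho-\int_0^yu$ satisfies
\[
\cL U=-(\tfrac12\rho'+\beta\rho)+\Lambda'(1-\rho)\ge0\quad\text{on }(0,1).
\]
Also $U\le y$ and $\partial_yU(t,0)=1$. Apply Lemma~\ref{lem:bar} with constant $s$. In (i) and (ii), choose $s$ with $\bar\rho(s)>\alpha$. In (iii), choose $s$ so small that $\rho\ge3/4$ on $[0,s]$.
\end{proof}

Part (i) is Theorem~\ref{thm:gen}(i). We also need continuous dependence and a necessary condition.

\begin{lemma}\label{lem:cont}
Let $(\alpha_n,x_n)\to(\alpha,x_0)$ and $T<T_*$. For large $n$, the solution with data $(\alpha_n,x_n)$ exists beyond $T$, and $e_n\to e$ uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
Let $A=1+\max_{[0,T]}e'$. Let $t_n$ be the minimum of $T$ and the first time at which $e_n'=A$. By (a), the $n$th solution exists beyond $t_n$.

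On $[0,t_n]$, the coefficients of \eqref{eq:FP} are uniformly bounded near $y=0$, and the initial data vanish there. Boundary $W^{2,1}_p$ estimates therefore bound $e_n'$ in a H\"older space. Along a subsequence, $t_n\to t_\infty$ and $e_n$, extended affinely after $t_n$, converges in $\mathcal C^1$.

The limit solves \eqref{eq:main} on $[0,t_\infty]$. Indeed, the spike times converge almost surely, since the threshold is crossed as soon as it is reached, and Gronwall's lemma bounds the spike counts in $L^2$. By uniqueness the limit is $e$. So $e_n'(t_n)\to e'(t_\infty)<A$, and $t_n=T$ for large $n$. The argument applies to every subsequence.
\end{proof}

\begin{lemma}\label{lem:nec}
If $T_*=\infty$, then $\alpha\le Cd$ with $C=C(K)$. If moreover $b\equiv0$, then $\alpha\le2d$.
\end{lemma}

\begin{proof}
The first spike time $\tau_1$ has a continuous distribution function $F$ on $[0,\infty)$, and $\Lambda\ge\alpha F$. So every event $A\subset\{\tau_1<\infty\}$ satisfies $\E[\Lambda(\tau_1);A]\ge\alpha\PP(A)^2/2$. If $b\equiv0$, then $\tau_1<\infty$ almost surely and $0\le\E Y_{(t\wedge\tau_1)-}=d-\E\Lambda(t\wedge\tau_1)$. This gives $\alpha\le2d$.

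In general we may assume that $d$ is small. The function $g(y)=1-e^{-4Ky}$ satisfies $\frac12g''-\beta g'\le0$ on $[0,1]$. Let $\vartheta$ be the first time at which $Y_{t-}\in\{0,1\}$, and let $A=\{\vartheta=\tau_1\}$. It\^o's formula gives
\[
g(1)\PP(A^c)+g'(1)\E\Lambda(\vartheta)\le g(d).
\]
Hence $\PP(A)\ge1/2$ and $\alpha/8\le g(d)/g'(1)\le e^{4K}d$.
\end{proof}

\section{Affine drifts}\label{sec:aff}

Write $\beta(y)=\beta_0+\lambda y$ and $p(\mu)=\frac12\mu^2+\beta_0\mu+\lambda$. We consider two cases.
\begin{itemize}
\item[(C)] $\lambda=0$ and $\beta_0=b$. We set $\mu_t=-2b$ and $T_\lambda=\infty$.
\item[(L)] $\lambda\ge4$ and $\beta_0=-\lambda$. The roots of $p$ are $\mu_\pm=\lambda\pm\sqrt{\lambda^2-2\lambda}$. We set $\mu_t=\mu_-e^{\lambda t}$ and define $T_\lambda$ by $\mu_{T_\lambda}=\mu_+$.
\end{itemize}
In both cases $\mu_t'=\lambda\mu_t$, and $p(\mu_t)\le0$ up to time $T_\lambda$. Let $d\xi_t=-\beta(\xi_t)dt-dW_t$ with $\xi_0=d$. The function
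\[
h(t,z)=\exp\Big(-\mu_tz-\int_0^t(\tfrac12\mu_r^2+\beta_0\mu_r)\,dr\Big)
\]
is space--time harmonic for $\xi$, and
\begin{equation}\label{eq:h}
\partial_th-\lambda\partial_z(zh)=-p(\mu_t)h\ge0,\qquad t\le T_\lambda.
\end{equation}

\subsection{Comparison with a prescribed input}
Let $\ell$ be locally Lipschitz with $\ell(0)<d$. For $k\ge1$, define recursively
\[
\zeta^{k,\ell}_t=\xi_t+\sum_{1\le j<k}e^{-\lambda(t-\tau_j^\ell)_+},\qquad\tau^\ell_k=\inf\{t:\zeta_t^{k,\ell}\le\ell(t)\}.
\]
These are the spike times of a neuron started at $x_0+\ell(0)$ and receiving the input $d\ell+\lambda\ell\,dt$. Put $e_\ell(t)=\sum_k\PP(\tau_k^\ell\le t)$, which in case (C) is the function of Section~\ref{sec:main}. Put also
\[
H_\ell(t)=\int_0^{\ell(0)}h(0,z)\,dz+\int_0^th(r,\ell(r))\big(\ell'(r)+\lambda\ell(r)\big)dr.
\]
The solution of \eqref{eq:main} corresponds to the curve $I(t)=\int_0^te^{-\lambda(t-r)}d\Lambda(r)$, for which we drop the superscript. Thus
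\begin{equation}\label{eq:HI}
H_I(t)=\alpha\int_0^th(r,I(r))\,de(r),\qquad\zeta_t^k=I(t)+Y_t+k-M_t-1\quad\text{for }k>M_t.
\end{equation}

\begin{proposition}\label{prop:aff}
Let $T\le T_\lambda$ be finite and let $0<\ell(0)<d$. Suppose that
\[
\inf_{t\le T}\Delta(t)>0,\qquad\text{where }\Delta(t)=H_\ell(t)-\alpha\int_0^th(r,\ell(r))\,de_\ell(r).
\]
In case (L), suppose also that $\sup_{t<T\wedge T_*}(\ell-I)(t)<1$. Then $T_*>T$.
\end{proposition}

\begin{proof}
Suppose that $T_*\le T$. With $\bar u$ as in \eqref{eq:ubar}, put
\[
s=\ell-I,\qquad U(t,y)=\int_0^ye^{\mu_t(y-z)}(1-\bar u(t,z))\,dz.
\]

\emph{First step.} We check that $\cL U\ge0$, on $(0,\infty)$ in case (C) and on $(0,1)$ in case (L). There $\cL\bar u=\lambda\bar u$. Applying $\cL$ to the identity $\partial_yU=1-\bar u+\mu_tU$, and using the boundary conditions in \eqref{eq:FP}, we find
\[
\partial_y(\cL U)=\mu_t\cL U-\lambda,\qquad\cL U(t,0)=-\tfrac12\mu_t-\beta_0.
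\]
So $\cL U=0$ in case (C), and $\cL U=(\lambda-p(\mu_t)e^{\mu_ty})/\mu_t>0$ in case (L).

\emph{Second step.} Let $t<T_*$ be such that $s\ge0$ on $[0,t]$. We claim that
\begin{equation}\label{eq:key}
h(t,\ell(t))\,U(t,s(t))\ge\Delta(t).
\end{equation}
By induction on $k$, $\zeta^{k,\ell}\le\zeta^k$ on $[0,t]$ and $\tau_k^\ell\wedge t\le\tau_k\wedge t$. Therefore
\[
A_k:=\{\tau_k\le t\}\cup\{\tau_k>t,\ \zeta_t^k\le\ell(t)\}\subset\{\tau_k^\ell\le t\wedge\tau_k\}.
\]
The process $\zeta^k$ solves the equation of $\xi$ with the additional drift $\lambda\#\{j<k:\tau_j>r\}\ge0$ at time $r$. In case (L), $h$ is decreasing in $z$. In case (C), the additional drift vanishes and $\zeta^k=\zeta^{k,\ell}$. In both cases $h(r,\zeta_r^k)$ is a positive supermartingale, and at $r=\tau_k^\ell$ it is at most $h(r,\ell(r))$. Optional stopping gives
\[
\E\big[h(t\wedge\tau_k,\zeta^k_{t\wedge\tau_k});A_k\big]\le\E\big[h(\tau_k^\ell,\ell(\tau_k^\ell));\tau_k^\ell\le t\big].
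\]
Multiply by $\alpha$, sum over $k$ and use \eqref{eq:HI}:
\[
H_I(t)+\int_0^{s(t)}h(t,I(t)+y)\,\bar u(t,y)\,dy\le\alpha\int_0^th(r,\ell(r))\,de_\ell(r).
\]
On the other hand, differentiation in time and \eqref{eq:h} show that
\[
\int_{I(t)}^{\ell(t)}h(t,z)\,dz\ge H_\ell(t)-H_I(t).
\]
The last two inequalities give \eqref{eq:key}.

\emph{Third step.} We have $U\le Cy$ on bounded sets. So \eqref{eq:key} keeps both $s(t)$ and $U(t,s(t))$ above a positive constant for as long as $s\ge0$, and hence on all of $[0,T_*)$. Lemma~\ref{lem:bar} with $t_0=0$ and $T=T_*$ gives a contradiction.
\end{proof}

Global solutions supply suitable curves. Suppose that $\tilde\alpha\in\cG(x_0+\eta)$ with $0<\eta<d$, and denote the corresponding quantities by tildes. The curve
\begin{equation}\label{eq:ell}
\ell(t)=\eta e^{-\lambda t}+\tilde I(t)\quad\text{satisfies}\quad H_\ell(t)=\int_0^\eta h(0,z)\,dz+\tilde\alpha\int_0^th(r,\ell(r))\,de_\ell(r),
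\end{equation}
because $e_\ell=\tilde e$. Hence $\inf\Delta>0$ for every $\alpha\le\tilde\alpha$.

\subsection{Exclusion of late blow-ups}

\begin{lemma}\label{lem:late}
In case (C), $T_*>(1-\alpha)^{-2}$ implies $T_*=\infty$. In case (L), $T_*>T_\lambda$ implies $T_*=\infty$.
\end{lemma}

\begin{proof}
In case (C), $u/\alpha$ is at most the sum of a Gaussian density of variance $t$ over a translate of $\mathbb Z$. Thus $u\le\alpha(1+(2\pi t)^{-1/2})\le(1+\alpha)/2$ for $t\ge(1-\alpha)^{-2}$. Lemma~\ref{lem:bar} applies with $U=\bar\rho-\int_0^yu$ and a small constant $s$.

In case (L), $\rho=1$ on $[0,1]$. By Corollary~\ref{cor:trap}(ii), it is enough to prove that $V(T,\cdot)>0$ on $(0,1]$ for $T=T_\lambda$. In the variable $x=1-y\in(0,1)$, \eqref{eq:V} reads
\[
\partial_tV=\tfrac12\partial^2_{xx}V+(\lambda x-\Lambda')\partial_xV+\lambda x.
\]
We have $V=0$ at $x=1$, $V\ge1-\alpha$ at $x=0$, and $V\ge-x$ at $t=0$. Let $P_{r,t}$ be the evolution operator of the homogeneous equation with zero boundary values, and let $\iota(x)=x$. Then, on $(0,1)$,
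\begin{equation}\label{eq:duh}
V(T,\cdot)>-P_{0,T}\iota+\lambda\int_0^TP_{r,T}\iota\,dr.
\end{equation}

Let $N$ be standard normal, let $\sigma_r^2=(e^{2\lambda r}-1)/(2\lambda)$, and put
\[
m(r,x)=\E\big[(-1)\vee\big((xe^{\lambda r}+\sigma_rN)\wedge1\big)\big].
\]
This function is odd and increasing in $x$, and it solves the homogeneous equation with $\Lambda'=0$. It is therefore a supersolution for every $\Lambda'\ge0$. Its slope is largest at $x=0$, so
\[
P_{0,r}\iota\le m(r,\cdot)\le c(r)\iota,\qquad c(r)=e^{\lambda r}\erf(\theta_r),\qquad\theta_r=\Big(\frac\lambda{e^{2\lambda r}-1}\Big)^{1/2}.
\]
Consequently $P_{r,T}\iota\ge P_{0,T}\iota/c(r)$. By \eqref{eq:duh}, it remains to check that $\lambda\int_0^Tdr/c(r)\ge1$. In the variable $\theta$, this is
\begin{equation}\label{eq:erf}
\int_{\theta_T}^\infty\Big(\frac1{\erf\theta}-1\Big)\Big(1+\frac{\theta^2}\lambda\Big)^{-3/2}d\theta\ge\sqrt\lambda\,e^{-\lambda T}.
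\end{equation}

Now $e^{\lambda T}=\lambda-1+\sqrt{\lambda^2-2\lambda}$. So both the right-hand side of \eqref{eq:erf} and $\theta_T$ decrease with $\lambda$, and at $\lambda=4$ they are less than $0.344$ and $0.35$ respectively. Split $[0.35,1.15]$ into four intervals of length $0.2$. On each, bound the second factor below by its value at the right endpoint with $\lambda=4$. The first factor is convex, so its mean is at least its value at the midpoint. The integral in \eqref{eq:erf} is therefore at least
\[
0.2\,(1.10\cdot0.89+0.55\cdot0.82+0.29\cdot0.73+0.15\cdot0.65)>0.347.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:cont} and~\ref{lem:late}, the set of pairs $(\alpha,x_0)$ with $T_*=\infty$ is open in both cases.

\subsection{Proof of Theorem~\ref{thm:aff} and of formula \eqref{eq:formula}}
\emph{Case} (C). Let $\alpha_c$ denote the right-hand side of \eqref{eq:formula}. Here $h=e^{2bz}$ and $H_\ell(t)=\int_0^{\ell(t)}e^{2bz}dz$. If $\alpha<\alpha_c$, some $\ell\in\mathcal A_d$ satisfies the hypothesis of Proposition~\ref{prop:aff} for every $T$, so $\alpha\in\cG(x_0)$. Conversely, if $\alpha\in\cG(x_0)$, openness gives $\tilde\alpha>\alpha$ and $\eta>0$ with $\tilde\alpha\in\cG(x_0+\eta)$. The curve \eqref{eq:ell} then shows that $\alpha_c\ge\tilde\alpha>\alpha$.

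\emph{Case} (L). The set $\cG(x_0)$ is open and contains all small $\alpha$. If it is not an interval, there are $\alpha\notin\cG(x_0)$ and $\alpha_n\downarrow\alpha>0$ with $\alpha_n\in\cG(x_0)$. By openness, we can choose $\eta_n\downarrow0$ with $\alpha_n\in\cG(x_0+\eta_n)$. Let $\ell_n$ be the curves \eqref{eq:ell} and $\Lambda_n$ the corresponding inputs. The blow-up time for $(\alpha,x_0)$ satisfies $T_*\le T_\lambda$ by Lemma~\ref{lem:late}. Proposition~\ref{prop:aff} gives a contradiction once we know that $\sup_{t<T_*}(\ell_n-I)<1$ for some $n$.

Fix $\gamma\in(\alpha,1)$ and consider a time interval of length $\delta$. As long as the increment of $\Lambda_n$ in this interval is at most $\gamma$, a neuron can fire twice in it only if $W$ increases by $1-\gamma$ over some subinterval after the first reset. This has conditional probability at most $p_\delta$, where $p_\delta\to0$ as $\delta\to0$. The increment is then at most $\alpha_n/(1-p_\delta)$, which is less than $\gamma$ for small $\delta$ and large $n$. By continuity, it never reaches $\gamma$.

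By Lemma~\ref{lem:cont}, $\ell_n-I\to0$ uniformly on $[0,T_*-\delta]$. Since $(\ell_n-I)'\le\Lambda_n'-\lambda(\ell_n-I)$, we get $\ell_n-I\le\gamma+o(1)$ on $[0,T_*)$, as required.\qed

\subsection{The bounds in Theorem~\ref{thm:formula}}
The upper bound is Lemma~\ref{lem:nec}. For the lower bound, put $A=1\wedge\frac74d$. Then $d+j\ge A(\frac47+j)$ for all $j\ge0$. By Brownian scaling, it is enough to take $d=4/7$ and find $\ell\in\mathcal A_d$ with $\ell\ge e_\ell$.

Let $\sigma=2/7$, $a=6/35$ and $\ell(t)=a+125(t-\sigma^2)_+$. With $\Phi$ the standard normal distribution function, put
\[
F(z)=\sum_{j\ge0}\Big[\Phi\Big(\frac{z-d-j}\sigma\Big)+\Phi\Big(\frac{2a-z-d-j}\sigma\Big)\Big],\qquad z\ge a.
\]
By the reflection principle, $e_\ell(t)\le F(a)$ for $t\le\sigma^2$. For $t>\sigma^2$ it gives $e_\ell(t)=\E F(Z_t)$, where
\[
Z_t=\max_{\sigma^2\le r\le t}\big(\ell(r)+W_r-W_{\sigma^2}\big)\ge a.
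\]
Time reversal shows that $\E Z_t\le\ell(t)+1/250$. It therefore suffices to prove that $z-F(z)\ge1/250$ for $z\ge a$.

The Fourier series of the integer part gives $z-F(z)=\frac1{14}-S(z)-R(z)$, where
\begin{align*}
S(z)&=\sum_{n\ge1}\frac{e^{-2\pi^2n^2\sigma^2}}{\pi n}\sin\big(2\pi n(z-d)\big),\\
R(z)&=\sum_{j\ge1}\Phi\Big(\frac{d-j-z}\sigma\Big)+\sum_{j\ge0}\Phi\Big(\frac{2a-z-d-j}\sigma\Big).
\end{align*}
The first coefficient of $S$ lies in $[0.0635,0.0636]$, and the others sum to less than $0.0003$. The function $R$ is decreasing, and $a=d-0.4$. Evaluating $R$ at the left endpoints, we obtain
\[
\begin{array}{c|ccc}
z-d&[-0.4,-0.1]&[-0.1,0]&[0,\infty)\\\hline
S\le&-0.037&0.001&0.064\\
R\le&0.099&0.009&0.003
\end{array}
\]
In each column $S+R\le0.067<\frac1{14}-\frac1{250}$.\qed

\section{General drifts near the threshold}\label{sec:gen}

In this section, constants depend only on $K$. The constant $\alpha_1>0$ is small and may be decreased from line to line.

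\begin{lemma}\label{lem:short}
There is $C_0$ such that, for $\alpha\le\alpha_1$, each of the conditions $d\ge2\alpha$ and $T_*>C_0\alpha^2$ implies $T_*=\infty$.
\end{lemma}

\begin{proof}
We may assume that $\rho\ge3/4$ on $[0,2\alpha]$, so that $\bar\rho(2\alpha)>\alpha$. The first claim then follows from Corollary~\ref{cor:trap}(i).

Let $T=C_0\alpha^2<T_*$. By (b), $e(T)\le2$. Decompose the law of $Y_T$ according to the last reset and apply the Gaussian bound. The noiseless trajectory of a reset neuron stays in $\{y\ge1/2\}$ up to time $T$. Hence
\[
u(T,y)\le C\alpha T^{-1/2}+C\alpha e(T),\qquad y\le1/4.
\]
This is at most $1/2$ if we choose first $C_0$ large and then $\alpha_1$ small. Corollary~\ref{cor:trap}(ii) applies.
\end{proof}

\subsection{A comparison principle with errors}

\begin{proposition}\label{prop:gen}
There is $C_1$ with the following property. Let $b$ and $\hat b$ be two drifts with the same constant $K$, and let $\alpha,\hat\alpha\le\alpha_1$ with $k=\alpha/\hat\alpha\in[3/4,4/3]$. Let $\eps\ge0$ satisfy
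\[
|k-1|\le\eps,\qquad|k^{-1}\hat\beta(y/k)-\beta(y)|\le\eps(1+y)\quad\text{for }y\ge0.
\]
If the solution with data $(\hat b,\hat\alpha,\hat d)$ is global and $d>k\hat d+C_1\eps\alpha^2$, then the solution with data $(b,\alpha,d)$ is global.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:short}, we may suppose that $d<2\alpha$ and $T_*\le C_0\alpha^2$ and seek a contradiction. Rescale the global solution by setting
\[
\tilde u(t,y)=\hat u(t/k^2,y/k),\qquad\tilde\Lambda(t)=k\hat\Lambda(t/k^2),\qquad\tilde\beta(y)=k^{-1}\hat\beta(y/k).
\]
It now has mass $\alpha$, initial distance $k\hat d$ and reset distance $k$. By (b), $\Lambda,\tilde\Lambda\le2\alpha$ on $[0,T_*)$. Let $\eta=d-k\hat d$ and define
\[
s'=\tilde\Lambda'-\Lambda'-a,\quad s(0)=\eta,\qquad a=Ks+2\eps,\qquad A(t)=\int_0^ta,\qquad\ell=\Lambda+s.
\]
As long as $s>0$, we have $0<s\le\ell\le4\alpha$.

\emph{First step: the barrier.} Let $w=\int_0^yV$. By \eqref{eq:V},
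\[
\cL w=-\frac12-\int_0^y(\beta+\beta'V)\le-\frac14,\qquad y\le4\alpha.
\]
So $U=V-8Kw$ satisfies $\cL U\ge0$ there. For a small constant $\theta$ to be fixed below, consider the largest time interval, starting at $0$, on which
\begin{equation}\label{eq:boot}
s(t)>0,\qquad A(t)<\theta\eta,\qquad U(t,s(t))>0.
\end{equation}
These inequalities hold at $t=0$, and $U(0,y)\ge y/2$ on $[0,\eta]$. On this interval, the maximum principle gives $U\ge0$ for $0\le y\le s(t)$, that is, $\partial_yw\ge8Kw$. Hence $w\ge0$ and $0\le U\le V\le y$ there. We shall improve all three inequalities in \eqref{eq:boot}.

\emph{Second step: the difference of the two solutions.} For $y\ge0$, let
\[
Q=y\wedge1-\int_0^yu,\qquad\tilde Q=y\wedge k-\int_0^y\tilde u,
\]
and extend both by zero to $y<0$. By \eqref{eq:FP},
\[
\partial_tQ=\tfrac12\partial^2_{yy}Q+\Lambda'\partial_yQ-\beta u-\tfrac12(\delta_0-\delta_1)\quad\text{on }\mathbb R,
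\]
and similarly for $\tilde Q$. Put $D(t,z)=Q(t,z-\Lambda)-\tilde Q(t,z-\ell)$.

From now on, $u$ and $\beta$ are evaluated at $z-\Lambda$, while $\tilde u$ and $\tilde\beta$ are evaluated at $z-\ell$. We extend $\beta$ by $\beta(0)$ to negative arguments. Let $\chi$ and $\tilde\chi$ be the indicators of $(\Lambda,\Lambda+1)$ and $(\ell,\ell+k)$. Then $\partial_zD=\chi-\tilde\chi-u+\tilde u$, and
\begin{equation}\label{eq:D}
\begin{split}
(\partial_t-\tfrac12\partial^2_{zz}-\beta\partial_z)D={}&(\tilde\beta-\beta+a)\tilde u-a\tilde\chi-\beta(\chi-\tilde\chi)\\
&+\tfrac12(\delta_\ell-\delta_\Lambda)+\tfrac12(\delta_{\Lambda+1}-\delta_{\ell+k}).
\end{split}
\end{equation}
By the choice of $a$, the factor $\tilde\beta-\beta+a$ lies in $[0,2a]$ for $\ell\le z\le1$. For $z>1$, its modulus is at most $Ca(1+z)$. Initially, $D(0,z)=z\wedge\eta$ on $[0,3/4]$, and $|D(0,\cdot)|\le\eta+\eps$ everywhere.

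Let $G(r,z)$, $r<t$, be the fundamental solution of the operator in \eqref{eq:D} with pole at $(t,1/2)$. The Gaussian bound gives $G\le C(t-r)^{-1/2}$. On the set $\{|z-1/2|\ge1/8\}$, it gives $(1+|z|)G\le C$ and shows that $G(0,\cdot)$ has mass at most $Ct$. Interior estimates then give $|\partial_zG|\le C$ on $[0,1/4]\cup[3/4,2]$. So each pair of Dirac masses in \eqref{eq:D}, tested against $G$, contributes at most $Ca$ in modulus. Since $2\eps t\le A(t)$, Duhamel's formula yields
\begin{equation}\label{eq:far}
\tfrac34\eta-CA(t)\le D(t,\tfrac12)\le2\eta+C\int_0^t\frac{a(r)}{\sqrt{t-r}}\,dr.
\end{equation}

On $\ell<z<1/2$, the function $D+A$ is a supersolution of the homogeneous equation. Its minimum cannot be attained on $z=\ell$ at a positive time, because $\partial_zD=-u<0$ there. By \eqref{eq:far}, we can fix $\theta$ so small that
\begin{equation}\label{eq:low}
D\ge\eta/2\quad\text{on }\ell\le z\le1/2.
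\end{equation}
On $[\Lambda,\ell]$ we have $D=V(t,z-\Lambda)\ge0$, and $D=0$ to the left of $\Lambda$. Thus $D\ge0$ for all $z\le1/2$.

\emph{Third step: an integral estimate.} On $z\le1/2$, consider
\[
\phi(t,z)=e^{-t/\alpha^2}\big(e^{-z/\alpha}-e^{(2z-3/2)/\alpha}\big).
\]
For small $\alpha$, this function has the following properties:
\begin{itemize}
\item on $[0,1/2]$, $0\le\phi\le1$ and $\partial_t\phi+\frac12\partial^2_{zz}\phi-\partial_z(\beta\phi)\le(K-\frac1{4\alpha^2})\phi\le0$;
\item at $z=1/2$, $\phi=0$ and $|\partial_z\phi|\le1$;
\item on $[0,4\alpha]$, $\phi\ge c$ and $-\partial_z\phi\ge2c/\alpha$ for some $c>0$.
\end{itemize}
Test \eqref{eq:D} against $\phi$. The first pair of Dirac masses contributes at most $-cs/\alpha$, and the other sources contribute at most $Ca$. Using $D\ge0$ and \eqref{eq:far}, we get
\[
c\,w(t,s(t))+\frac c\alpha\int_0^ts\le\eta\alpha+CA(t)+\int_0^tD(r,\tfrac12)\,dr\le2\eta\alpha+CA(t).
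\]
Now $A(t)\le K\int_0^ts+2C_0\eps\alpha^2$, and the first term can be absorbed on the left. Since $\eps\alpha^2\le\eta/C_1$, it follows that
\[
w(t,s(t))+A(t)\le C(\alpha+C_1^{-1})\eta.
\]
Choose $C_1$ large and $\alpha_1$ small. Together with \eqref{eq:low}, this gives
\[
s(t)\ge V(t,s(t))\ge\eta/2,\qquad A(t)\le\theta\eta/2,\qquad U(t,s(t))\ge\eta/4.
\]
These bounds improve \eqref{eq:boot}, so they hold on all of $[0,T_*)$. Lemma~\ref{lem:bar} now gives the contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}(ii)}
For $\alpha\le\alpha_1$, let $\alpha r_b(\alpha)$ be the infimum of the distances $d$ for which the solution is global. By Lemmas~\ref{lem:nec} and~\ref{lem:short}, $c\le r_b\le2$ for some $c>0$. The set of such $d$ is a half-line, by Proposition~\ref{prop:gen} with $\eps=0$. It is open, by Lemmas~\ref{lem:cont} and~\ref{lem:short}. Therefore
\begin{equation}\label{eq:iff}
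T_*=\infty\iff d>\alpha r_b(\alpha).
\end{equation}

Proposition~\ref{prop:gen} with $\hat b=b$ and $\eps=C|k-1|$ gives $r_b(\alpha)-r_b(\hat\alpha)\le C|\alpha-\hat\alpha|$. So $r_b$ is Lipschitz on $(0,\alpha_1]$. After decreasing $\alpha_1$, the map $\alpha\mapsto\alpha r_b(\alpha)$ is continuous and strictly increasing. With $k=1$ and $\eps=K$, the same proposition compares $b$ with the zero drift in both directions and gives $|r_b(\alpha)-r_0(\alpha)|\le C\alpha$.

For small $d$, Lemma~\ref{lem:nec} excludes all $\alpha\ge\alpha_1$ from $\cG(x_0)$. By \eqref{eq:iff}, $\cG(x_0)=(0,\alpha_c)$, where $\alpha_cr_b(\alpha_c)=d$. Hence $\alpha_c=d/r_0(0+)+O(d^2)$.

It remains to show that $\alpha_c/d\to\kappa$ when $b\equiv0$. Rescale space by $d$ and time by $d^2$, so that the levels $d+j$ in $e_\ell$ become $1+j/d$. Dropping the terms $j\ge1$ in \eqref{eq:formula} gives $\alpha_c/d\le\kappa$.

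Conversely, let $0<a<\kappa$, and choose $\ell\in\mathcal A_1$ for which the infimum in the definition of $\kappa$ exceeds $a$. On $[0,C_0a^2]$, the sum of the terms $j\ge1$ tends to zero uniformly as $d\to0$. So Proposition~\ref{prop:aff} gives $T_*>C_0\alpha^2$ for $\alpha=ad$ and small $d$, and Lemma~\ref{lem:short} gives $\alpha_c>ad$. The bounds on $\kappa$ now follow from Theorem~\ref{thm:formula}.\qed

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

We work with a neuron that evolves between spikes according to
\begin{equation}\label{eq:ex}
dX_t=f_\eps(X_t)\,dt+\eps\,dW_t+d\Lambda(t),\qquad X_0=0,\qquad\Lambda=ae,
\end{equation}
with threshold $L$ and reset value $L-R$, where $R>L$. An affine change of space and a linear change of time turn \eqref{eq:ex} into \eqref{eq:main}, with $\alpha=a/R$, $x_0=1-L/R$ and a drift that does not depend on $a$. In the present variables, $u$ is $a$ times the density and $\rho$ is built from $\beta(y)=\eps^{-2}f_\eps(L-y)$. We shall obtain a blow-up for $a=4$ and a global solution for $a=8$.

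The mechanism is the following. The origin is unstable and splits the population into two halves. The right half travels to the threshold, and its spikes shift the left half, which is a narrow packet, by $a/2$. For $a=4$, the packet lands where the drift is relatively fast, and it stays narrow. For $a=8$, it lands in a slow zone and is stretched on leaving it.

\subsection{Choice of the parameters}
Fix a small $\delta>0$. Let $f$ be continuous and piecewise affine, equal to $0$ on $(-\infty,0]$ and to $8$ on $[6,\infty)$, with the further nodes
\[
f(\sqrt\delta)=f(5/2)=\sqrt\delta,\qquad f(3)=f(5)=\delta^2.
\]
Let $f_\eps=f$ on $[0,\infty)$. On the negative axis, let $f_\eps$ be piecewise affine with
\[
f_\eps(-\sqrt\eps)=-\sqrt\eps,\qquad f_\eps(-2\sqrt\eps)=f_\eps(-1)=0,\qquad f_\eps=-1\text{ on }(-\infty,-2].
\]
Put $\tau=\delta^2/\eps^2$ and $L=8\tau$. Below, $C$ is an absolute constant, and $o(1)$ refers to $\eps\to0$ with $\delta$ fixed.

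For each $\eps$ we choose a horizon $T$ and the distance $R$. Since $f_\eps=-1$ far to the left, $\rho(y)=1$ for large $y$. Choose $y_1\le1$ with $\rho\ge3/4$ on $[0,y_1]$, and $y_2$ with $\bar\rho(y_2)>8$. A neuron within distance $y_2$ of the threshold fires within unit time with a probability bounded below, whatever its nondecreasing input. So the expected time it spends there before its first spike is bounded independently of the input and of $R$. We can therefore fix $T\ge4\tau$ such that, for every input,
\begin{equation}\label{eq:t0}
\PP(\tau_1>t_0,\ X_{t_0}\ge L-y_2)\le y_1/32\quad\text{for some }t_0\in[1,T].
\end{equation}

Let $p=\eps\wedge(y_1/32)$. Take $R$ so large that, when $\Lambda\le16$, a reset neuron returns within distance $y_2\vee L$ of the threshold before time $T$ with probability at most $p$. By a continuity argument,
\begin{equation}\label{eq:once}
\PP(\tau_1\le t)\le e(t)\le\frac{\PP(\tau_1\le t)}{1-p},\qquad\Lambda(t)<16,
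\end{equation}
for $a\le8$ and $t<T\wedge T_*$. All estimates below are for such $t$.

\subsection{The small-noise limit}
Near the origin the drift is linear. Without input, $X_t=\eps e^t\int_0^te^{-r}dW_r$ there. Let $N=\int_0^\infty e^{-r}dW_r$, a centered normal variable of variance $1/2$. On $\{N>0\}$, the neuron reaches $\sqrt\delta$ at time $\log(\sqrt\delta/(\eps N))+o(1)$ and then follows the flow of $f$ up to level $7$, with errors tending to zero in probability. From level $7$, it returns to level $6$ before firing with probability $o(1)$. So there is $t_*=\tau+\log(1/\eps)+c(\delta)$ such that, on $\{N>0\}$ and for $1/\eps\le t<\tau_1$,
\begin{equation}\label{eq:right}
X_t=L+8(t-t_*)+8\log N+\eps(W_t-W_{1/\eps})+\Lambda(t)+o(1),
\end{equation}
uniformly in $t$ and in probability.

It is legitimate to neglect the input in the initial phase. Indeed, put $t_1=t_*-1/\eps$. Since $f_\eps\le8$ and $L-8t_1\ge7/\eps$, \eqref{eq:once} gives $\Lambda(t_1)\le Ce^{-1/\eps^2}$.

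On $\{N<0\}$, the neuron reaches $-\sqrt\eps$ in a time of order $\log(1/\eps)$. To return to $-\sqrt\eps/2$, it must cross a distance $\sqrt\eps/2$ against a drift of size at least $\sqrt\eps/2$. The probability of doing so before $t_1$ is exponentially small in $1/\eps$. Above $-1$, the drift then acts only downward and only in $[-2\sqrt\eps,0]$. By Skorokhod's lemma, $X$ stays within $o(1)$ of $\eps W$ reflected downward at $0$, until it reaches $-1$.

Call such a neuron \emph{regular} if it stays above $-1/4$ up to time $t_1$ and $X_{t_1}\le-\delta^3$. The other neurons with $N<0$ have mass at most $C\delta^2+o(1)$. The law of $z=-X_{t_1}$, restricted to regular neurons, converges to a measure $\nu$ on $[\delta^3,1/4]$. This measure is dominated by half the law of $\delta|N'|$, where $N'$ is standard normal. In particular, its density is at most $1/\delta$.

Fix $M>0$. On $[t_1,t_*+M]$, the increments of $\eps W$ are $o(1)$ and only neurons with $N>0$ can fire, up to a mass $o(1)$. Taking $N'$ independent of $N$, we deduce from \eqref{eq:once} and \eqref{eq:right} that
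\[
\Lambda(t_*+t)=a\Psi\big(8t+\Lambda(t_*+t)\big)+o(1),\qquad\Psi(v)=\PP(N>0,\ 8\log N+\delta N'+v\ge0).
\]
On $\{N>0\}$, the variable $8\log N$ has density at most $1/(8\sqrt{2\pi e})<1/32$. So $a\Psi'\le1/4$. It follows that $\Lambda(t_*+t)$ converges, uniformly for $t\le M$, to the unique solution $\gamma(t)$ of $\gamma=a\Psi(8t+\gamma)$.

The function $\gamma$ is strictly increasing. With $t_-=\frac14\log\delta$, Gaussian tail bounds give, for small $\delta$,
\begin{equation}\label{eq:gamma}
\gamma(t_-)<\delta^3,\qquad0<a/2-\gamma(t)\le Ce^{-t}.
\end{equation}
By Gronwall's lemma, the law of $X_{t_*+M}$ restricted to regular neurons converges to the image of $\nu$ under $z\mapsto x(M;z)$, where
\[
x(t;z)=-z+\gamma(t)+\int_{-\infty}^tf(x(r;z))\,dr.
\]
We fix $M=M(\delta)$ so large that $x(M;z)>8$ for all $z\in[\delta^3,1/4]$ and both values of $a$.

\subsection{The limiting flow}

\begin{lemma}\label{lem:flow}
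Let $\delta$ be small. For $a=4$, the map $x(M;\cdot)$ sends $[\delta^3,\delta^{0.9}]$ into an interval of length $1/10$. For $a=8$, the image of $\nu$ under $x(M;\cdot)$ has density at most $\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, $x<0$ up to time $t_-$. Hence $|\partial_zx(t;z)|=\exp\int_{t_-}^tf'(x)\,dr$. For $t\ge t_-$, and as long as $x\le5$,
\[
\gamma(t)-1/4\le x(t;z)\le\gamma(t)+\sqrt\delta\,(t-t_-).
\]
At time $t_+=1/(4\sqrt\delta)$, we therefore have $|x-a/2|<1/2$. The remaining input $a/2-\gamma(t_+)$ is at most $\delta^3$.

Let $a=4$. Up to time $t_+$, $f'(x)\le1$, and $f'(x)=0$ once $\gamma\ge1/2$, which happens by time $C$. So $|\partial_zx(t_+;z)|\le C\delta^{-1/4}$, and the trajectories in question are within $C\delta^{0.65}$ of each other at time $t_+$. Let $\Theta(x)=\int_1^xdv/f(v)$. At that time, their values of $\Theta$ differ by at most $C\delta^{0.15}$. Afterward $d(\Theta(x)-t)=d\gamma/f(x)$, whose total mass is at most $\delta$. The final positions thus differ by at most $8(C\delta^{0.15}+\delta)\le1/10$.

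Let $a=8$. The derivative $f'$ is negative only on $(5/2,3)$, where $f'\ge-2\sqrt\delta$. Every trajectory has passed $3$ by time $C$. So the negative part of $\int f'(x)\,dr$ is at most $2\sqrt\delta(C-t_-)\le\log2$. The interval $[5,6]$ is crossed after $t_+$, in some time $\vartheta$. There $f'=k:=8-\delta^2$ and $d[f(x)]=k(f(x)\,dt+d\gamma)$. Hence $8\le e^{k\vartheta}(\delta^2+8\delta^3)$, and $e^{k\vartheta}\ge2\delta^{-2}$. Therefore $|\partial_zx(M;z)|\ge\delta^{-2}$, which proves the claim.
\end{proof}

\subsection{Conclusion}
\emph{Blow-up for $a=4$.} Suppose that the solution is global, and put $t_2=t_*+M$. We use Lemma~\ref{lem:flow}, with $\delta$ small and then $\eps$ small. There is an event of probability at least $1/3$ on which $X_{t_2}$ lies in a fixed subinterval of $(7,L)$ of length $1/5$, and $|\eps(W_t-W_{t_2})|\le1/10$ on $[t_2,t_2+2\tau]$. On this event the drift equals $8$ until the neuron fires, and it fires before $t_2+2\tau$.

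All these spikes fall in a deterministic time interval over which $8t+\Lambda(t)$ increases by at most $2/5$. But they make $\Lambda$ increase by at least $4/3$. This is a contradiction.

\emph{Global existence for $a=8$.} Let $g$ be the centered normal density of variance $\eps^2\tau/4=\delta^2/4$. Extend the density of $X_t$ by zero beyond $L$. In the frame moving with $8t+\Lambda(t)$, it is a subsolution of $\partial_t=\frac12\eps^2\partial^2_{xx}$ on $\{x>6\}$. Over a time $\tau/4$, this frame moves by at most $L/4+16$.

Test against the backward heat kernel, cut off at distance $L/8$ from its center. The error due to the cutoff is $o(1)$, because the total mass is at most $1$. For $x\in[L-1,L]$, the density is therefore $o(1)$ if $t\le\tau/4$. For later $t$, it is at most
\[
\sup_v\E\big[g(v-X_r);\ X_r\ge L/2\big]+o(1),\qquad r=t-\tau/4.
\]
We bound the contributions to this expectation, uniformly in $r$ and $v$.
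\begin{itemize}
\item Neurons that have already fired have mass at most $\eps$ in $[L/2,L]$. They contribute $o(1)$.
\item The remaining neurons with $N>0$ contribute at most $1/32+o(1)$, by \eqref{eq:right}.
\item Regular neurons can reach $L/2$ only after $t_*+M$, up to a mass $o(1)$. From that time until they fire, they undergo a translation and an independent Gaussian displacement. By Lemma~\ref{lem:flow}, they contribute at most $\delta+o(1)$.
\item The other neurons have mass at most $C\delta^2+o(1)$. They contribute at most $C\delta+o(1)$.
\end{itemize}
Weak convergence is enough in the second and third items, since the translates of $g$ and their Gaussian convolutions are uniformly bounded and Lipschitz. Within distance $1$ of the threshold, we conclude that
\[
u\le\tfrac14+C\delta+o(1)\le\tfrac12,\qquad t<T\wedge T_*.
\]
By Corollary~\ref{cor:trap}(iii), $T_*>T$.

Finally, consider the time $t_0$ of \eqref{eq:t0}. For $y\le y_1$, $\int_0^yu\le y/2<\bar\rho(y)$. For $y_1\le y\le y_2$, $\int_0^yu\le8(y_1/32+p)\le y_1/2<\bar\rho(y)$. For $y\ge y_2$, $\int_0^yu\le8<\bar\rho(y)$. Corollary~\ref{cor:trap}(ii) gives $T_*=\infty$.

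This proves the theorem with $\alpha=4/R$. Since $\cG(x_0)$ also contains all small couplings, it is not an interval.\qed

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt}
\item Bayraktar, E., Guo, G., Tang, W. and Zhang, Y. P. (2024). McKean--Vlasov equations involving hitting times: blow-ups and global solvability. \emph{Ann. Appl. Probab.} \textbf{34}. arXiv:2010.14646.
\item Blore, T. and Hambly, B. (2026). A transform approach to the supercooled Stefan problem. arXiv:2609.24297.
\item Brunel, N. (2000). Dynamics of sparsely connected networks of excitatory and inhibitory spiking neurons. \emph{J. Comput. Neurosci.} \textbf{8} 183--208.
\item C\'aceres, M. J., Carrillo, J. A. and Perthame, B. (2011). Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states. \emph{J. Math. Neurosci.} \textbf{1}, Art. 7.
\item Carrillo, J. A., Gonz\'alez, M. d. M., Gualdani, M. P. and Schonbek, M. E. (2013). Classical solutions for a nonlinear Fokker--Planck equation arising in computational neuroscience. \emph{Comm. Partial Differential Equations} \textbf{38} 385--409.
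\item {[DIRT]} Delarue, F., Inglis, J., Rubenthaler, S. and Tanr\'e, E. (2015a). Global solvability of a networked integrate-and-fire model of McKean--Vlasov type. \emph{Ann. Appl. Probab.} \textbf{25} 2096--2133.
\item Delarue, F., Inglis, J., Rubenthaler, S. and Tanr\'e, E. (2015b). Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} \textbf{125} 2451--2492.
\item Delarue, F. and Menozzi, S. (2010). Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.} \textbf{259} 1577--1630.
\item Delarue, F., Nadtochiy, S. and Shkolnikov, M. (2022). Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. \emph{Probab. Math. Phys.} \textbf{3} 171--213.
\item Fasano, A., Primicerio, M., Howison, S. D. and Ockendon, J. R. (1990). Some remarks on the regularization of supercooled one-phase Stefan problems in one dimension. \emph{Quart. Appl. Math.} \textbf{48} 153--168.
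\item Hambly, B., Ledger, S. and S\o jmark, A. (2019). A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann. Appl. Probab.} \textbf{29} 2338--2373.
\item Lieberman, G. M. (1996). \emph{Second Order Parabolic Differential Equations}. World Scientific.
\item {[RFI]} Convergence to equilibrium in the nonlinear noisy leaky integrate-and-fire model: relaxed flux integrals (2026). Preprint, arXiv:2612.25111.
\item Roux, P. and Salort, D. (2021). Towards a further understanding of the dynamics in the excitatory NNLIF neuron model: blow-up and global existence. \emph{Kinet. Relat. Models} \textbf{14} 819--846.
\end{list}

\end{document}
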